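# One greedy process for monochromatic spanning trees in ordered complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát, Gyárfás and Tóth proved that every 2-edge-colored ordered complete graph has a monochromatic non-crossing spanning tree, a monochromatic non-nested spanning tree, and a monochromatic non-separated spanning tree. Their proof consists of three inductions, two of which recolor the graph and then repair the resulting tree. We prove all three statements with one greedy process, whose correctness does not depend on the vertex order. We also give short proofs of the two matching theorems highlighted in their abstract.

## 1. The theorem and its history

Consider the complete graph $K_n$ on $[n]=\{1,\dots,n\}$ with the natural order. For $a<b<c<d$,

- the edges $ac$ and $bd$ are *crossing*;
- the edges $ad$ and $bc$ are *nested*;
- the edges $ab$ and $cd$ are *separated*.

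A subgraph is *non-crossing*, *non-nested* or *non-separated* if it has no pair of edges of the corresponding kind.

Erdős and Rado remarked that every 2-edge-colored complete graph has a monochromatic spanning tree. The main spanning tree theorem of Barát, Gyárfás and Tóth refines this remark.

**Theorem 1** ([2, Theorem 2.1]). *Every red/blue coloring of the edges of the ordered $K_n$ contains*

*(i) a monochromatic non-crossing spanning tree;*

*(ii) a monochromatic non-nested spanning tree;*

*(iii) a monochromatic non-separated spanning tree.*

**Previous proofs.** Part (i) was observed by Bialostocki and Dierker (see [2]). Károlyi, Pach and Tóth [5] extended it to all straight-line drawings. It has a short inductive proof [1, 2]: delete a vertex whose edges to its two neighbors in the order have different colors, and reattach it afterwards in whichever color is needed.

Parts (ii) and (iii) are due to [2], and I know of no other proofs of them. Each has its own induction. One locates a color change among the edges at vertex 1, recolors a clique, and applies the induction hypothesis. If the resulting tree has the color given to that clique, one deletes its edges inside the clique, inserts a star, and checks connectivity and the order condition again.

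**What is new.** We replace the three inductions by a single lemma that does not mention the order. The lemma allows a free choice at each step, and each part of Theorem 1 follows from a one-line rule for making that choice. No edge is recolored and no tree is repaired. For (i) alone the old proof is equally short. The gain is that (ii) and (iii) now come from the same argument at the cost of a few lines each.

The proof also gives more than Theorem 1. It inspects at most $2n-3$ edges, and all the inspected edges, red and blue together, avoid the forbidden pattern.

From the known proof of (i) we borrow the idea that a vertex attached in both colors can be set aside. Here one of the two attachments may be a path. A different color-driven sweep is used for cylindrical drawings in [1].

## 2. Proof of Theorem 1

For a red/blue colored graph $H$ on $[n]$, a *red component* is a component of the graph on $[n]$ formed by the red edges of $H$. Isolated vertices count as components. Blue components are defined in the same way.

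> **The process.** Start with $S=\{1\}$, $U=\{2,\dots,n\}$, and the edgeless graph $H$ on $[n]$. While $U\neq\emptyset$, do the following.
>
> 1. Choose any $u\in S$ and $v\in U$, and add the edge $uv$ to $H$ with its given color.
> 2. If $S\cup\{v\}$ lies in one monochromatic component of $H$, move $v$ from $U$ to $S$. Otherwise discard $u$ from $S$.

**Lemma 2.** *Whatever choices are made, the process ends with $U=\emptyset$, and $H$ then contains a monochromatic spanning tree.*

*Proof.* By construction, $S$ always lies in one monochromatic component. Consider a step that discards $u$, and say that $S$ lay in a red component before this step. Then $uv$ is blue and $S\ne\{u\}$, since otherwise $v$ would have moved to $S$. So $u$ has a red path to another vertex of $S$, and a blue edge to $U$. Hence $S$ never becomes empty, and the following property, which holds at the start, is preserved:

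$$\text{every red component and every blue component of } H \text{ meets } S\cup U.$$

Each step lowers $|S|+2|U|$ by one, so eventually $U=\emptyset$. At that point $S$ lies in one component of some color, and every component of that color meets $S$. So that color has only one component. ∎

It remains to make the choices so that $H$ avoids the forbidden pattern. Note that a discarded vertex is never used again.

**(i) Choose $u=\max S$ and $v=\min U$.** Then $S$ always lies to the left of $U$. When $uv$ is added, every vertex strictly between $u$ and $v$ has been discarded. So no later edge has an endpoint there, and no later edge crosses $uv$. Thus $H$ is non-crossing.

**(ii) Choose $u=\min S$ and $v=\min U$.** Again $S$ lies to the left of $U$. Neither the left endpoint $u$ nor the right endpoint $v$ ever decreases from one step to the next. Thus $H$ is non-nested.

**(iii) Choose any $u\in S$, and let $v$ be the vertex of $U$ farthest from $u$.** The set $U$ starts as an interval and $u$ lies outside it, so $v$ is an end of $U$ and $U$ remains an interval. The closed interval between $u$ and $v$ contains all of the current $U$. So the interval of every edge of $H$ contains the last vertex to leave $U$. Thus $H$ is non-separated.

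In each case Lemma 2 gives the required tree. This proves Theorem 1. ∎

**Remark.** For $n\ge2$, the quantity $|S|+2|U|$ starts at $2n-1$. It ends at 2 or more, because the last step adds a vertex to the nonempty set $S$. So at most $2n-3$ edges are inspected.

No strategy can always expose a monochromatic spanning tree with fewer inspections, since an adversary can answer "red" $n-2$ times and then "blue" $n-2$ times. Such query problems were studied for unordered graphs by Briggs and Cox [3], and I claim no novelty for the count in that setting. The point here is that imposing any one of the three order conditions costs no extra inspections.

## 3. The two matching theorems

The abstract of [2] also singles out two ordered versions of special cases of the Cockayne–Lorimer theorem [4]. We prove both here. Neither is used above.

### 3.1. Non-nested pairs in many colors

**Theorem 3** ([2, Theorem 2.11]). *Every $t$-coloring of the edges of the ordered $K_{t+3}$ contains two vertex-disjoint edges of the same color that are not nested.*

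The induction in [2] carries an additional statement about a critical vertex of an auxiliary graph. It uses criticality to assert that this vertex and its neighbors receive distinct colors, which criticality alone does not imply. The proof below avoids that step and needs no additional statement of this kind.

*Proof.* Call an edge *long* if its endpoints are not consecutive in the vertex order. Call a coloring of the long edges *good* if any two disjoint long edges of the same color are nested. We show by induction on $m\ge2$ that a good coloring on $m$ vertices uses at least $m-2$ colors. Taking $m=t+3$ then proves the theorem. The case $m=2$ is trivial.

Let $m\geq3$, and call the color of $\{1,3\}$ red. No edge forms a nested pair with $\{1,3\}$, so every other red edge is $\{1,j\}$ or $\{3,j\}$ with $j\ge4$. Give each such edge the color of $\{2,j\}$, which is long and not red. Then delete vertex 2. The edge $\{1,3\}$ is no longer long, and no edge has become long. So red has disappeared from the long edges.

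We check that the new coloring is good. Let $e,f$ be disjoint long edges with the same new color.

- If both or neither were recolored, they had the same old color, so they are nested.
- Otherwise, say only $e$ was recolored, and it received the color of $\{2,j\}$. Then $\{2,j\}$ and $f$ are disjoint and had the same old color, so they are nested. Moving the endpoint 2 to the adjacent position 1 or 3 occupied by $e$ passes no endpoint of $f$. So $e$ and $f$ are nested.

By induction the new coloring uses at least $m-3$ colors. The old coloring used all of these, and red as well. ∎

### 3.2. Non-separated matchings in two colors

Rules (i) and (iii) also apply to matchings. We combine them with the standard device, used in [2], of setting aside two-edge paths that have one edge of each color. This gives Theorems 2.12 and 2.15 and Corollary 2.16 of [2] at once. The result in the abstract of [2] is the non-separated case with $a=b$.

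**Theorem 4.** *Let $1\le a\le b$ and $m=a+2b-1$. Every red/blue coloring of the ordered $K_m$ contains a red non-separated matching with $a$ edges or a blue non-separated matching with $b$ edges. The same holds with "non-crossing" in place of "non-separated".*

*Proof.* Maintain a monochromatic path $P$, initially empty, and an interval $U$ of unused vertices, initially $[m]$. A path without edges counts as red. While $U\ne\emptyset$, do the following.

- If $P$ is empty, start it with $\min U$, and remove this vertex from $U$.
- Otherwise let $u$ be the last vertex of $P$, and move a vertex $v$ from $U$ to the end of $P$. In the non-separated case take $v$ farthest from $u$. In the non-crossing case take $v=\min U$.
- If the last two edges of $P$ now have different colors, remove its last three vertices and set aside the two-edge path on them.

All the edges ever drawn avoid the forbidden pattern, for the same reasons as in Section 2. In the non-separated case, the interval of every edge contains the last vertex to leave $U$. In the non-crossing case $P$ is increasing, so all vertices strictly between $u$ and $v$ have been set aside when $uv$ is drawn.

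Suppose that $k$ paths are set aside, so the final $P$ has $m-3k$ vertices. If $k\ge a$, take a red edge from each of $a$ of these paths. If $k\le a-1$, take alternate edges of $P$, together with one edge of the color of $P$ from each path set aside. This is a monochromatic matching of size

$$k+\left\lfloor\frac{m-3k}{2}\right\rfloor=\left\lfloor\frac{m-k}{2}\right\rfloor\ge b\ge a. \qquad\blacksquare$$
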